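\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\FOtwo}{\mathrm{FO}^2}
\newcommand{\Ctwo}{\mathrm{C}^2}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\Zone}{\mathrm{Zone}}
\newcommand{\Lft}{\mathrm{Left}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Rgt}{\mathrm{Right}}

\title{Order-invariant two-variable logic with counting\\
is first-order on all finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-variable logic with counting quantifiers and a linear order that may be used only invariantly. We prove that each of its sentences can be effectively translated into an order-free first-order sentence that is equivalent on all finite structures.
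\end{abstract}

\section{Introduction}

Two-variable first-order logic $\FOtwo$ and its extension $\Ctwo$ with counting quantifiers are decidable, and they underlie many modal and description logics. Neither can axiomatise a linear order, so orders have to be built in. A main reason to study two orders on one domain is \emph{invariance}. A sentence is order-invariant if no finite structure satisfies it under one linear order and violates it under another. Such sentences model queries that exploit the order in which data is stored, but whose answers do not depend on it. The basic question is whether they can say anything that first-order logic cannot say without the order.

\smallskip
We prove that order-invariant $\Ctwo$ sentences cannot. No assumption is made on the structures, the translation is computable, and the result fails with three variables. Such a collapse was known only on restricted classes, notably those of bounded degree \cite{Grange23,BG25}. Zeume and Harwath \cite{ZH16} asked the question for $\FOtwo$, and Bednarczyk and Grange \cite{BG25} expected the collapse to fail already there.

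The associated decision problems are much better understood. Figueira \cite{Figueira12} showed that finite satisfiability of $\FOtwo$ with the successors of two linear orders is \textsc{NExpTime}-complete. This was extended to $\Ctwo$ with further binary relations \cite{CW13}, which makes successor-invariance decidable \cite{ZH16}. For $\FOtwo$, finite satisfiability is now known to be decidable with any number of successors \cite{JMW26}. Order-invariance of $\FOtwo$ is decidable \cite{ZH16} and co\textsc{NExpTime}-complete \cite{BG25}, also in the presence of the successor \cite{BKS26}. Counting makes orders far more powerful: finite satisfiability of $\Ctwo$ is as hard as reachability in vector addition systems with one order, and is undecidable with two \cite{CW16}.

As for expressive power, Gurevich showed that order-invariant first-order logic is stronger than first-order logic (see \cite[Thm.~5.3]{Libkin04}). On words and trees the two coincide \cite{BS09}. If invariance is demanded only on a particular class of tree-like structures, then even $\FOtwo$ goes beyond first-order logic \cite{BG25}.

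We use several familiar ideas. Rare elements are treated individually and frequent ones in bulk, as in \cite{GKV97,Figueira12}. Models of $\Ctwo$ are described by stars and linear equations, as in \cite{GOR97,PH05}. Copies of all frequent types are placed in layers near the ends of the order, as in \cite{Grange23,BG25}.

\section{Preliminaries}

We write $[m,n]$ for $\{m,\dots,n\}$. A multiset is \textbf{truncated at} $c$ by lowering every larger multiplicity to $c$. Signatures are finite and relational, and structures are nonempty. The \textbf{type} $\tp(a,b)$ of two distinct elements is the set of order-free atomic formulas in $x,y$ that they satisfy. We build structures by choosing an atomic type for each element and a matching type for each pair. Tuples with three distinct entries then belong to no relation.

The logic $\Ctwo$ has the variables $x,y$ and the quantifiers $\exists^{\ge m}$. In $\Ctwo(<)$ there is also a symbol for a linear order. A sentence is \textbf{order-invariant on} a class of finite structures if, on each member, all linear orders give it the same truth value. It is \textbf{order-invariant} if this holds on all finite structures.

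Throughout, $c\ge1$ bounds the numbers in the counting quantifiers and $k\ge2$ bounds the quantifier rank. In an ordered structure, the \textbf{direction} $\dir(a,b)$ is $\rightarrow$ if $a<b$ and $\leftarrow$ if $b<a$. The \textbf{profile} $\theta_0(a)$ is the atomic type of $a$. The profile $\theta_{j+1}(a)$ consists of $\theta_j(a)$ and the multiset of triples
\[
(\tp(a,b),\ \dir(a,b),\ \theta_j(b)),\qquad b\ne a,
\]
truncated at $c$. A routine induction shows that $\theta_j(a)$ effectively determines the truth at $a$ of all formulas of rank at most $j$ with at most one free variable. In particular, the profile $\theta_k$ of any one element determines the truth of our sentences.

\section{Results}

\begin{theorem}\label{th:main}
From an order-invariant sentence of $\Ctwo(<)$ one can compute an order-free first-order sentence that is equivalent to it on all finite structures.
\end{theorem}

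We prove a relative version, which applies for instance to sentences that are invariant only on $3$-colourable graphs.

\begin{theorem}\label{th:relative}
Let $\mathcal C$ be the class of finite models of $\exists\bar X\psi$, where $\bar X$ are unary predicates and $\psi\in\Ctwo$. From $\psi$ and a sentence $\varphi\in\Ctwo(<)$ that is order-invariant on $\mathcal C$, one can compute an order-free first-order sentence that is equivalent to $\varphi$ on $\mathcal C$.
\end{theorem}

\begin{remark}
Some hypothesis on $\mathcal C$ is needed, by \cite{BG25}. The number of variables is optimal, because with counting Gurevich's example needs only three. One axiomatises the subsets of a set of atoms by extensionality, the existence of the empty set, and the statement that for each set $x$ and atom $y\notin x$ there is a set $z\ni y$ with $x\subseteq z$ and $|z\setminus x|\le1$. One then says that some set contains the first atom, misses the last, and contains exactly one of any two consecutive atoms. So the number of atoms is even, which is not first-order definable.
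\end{remark}

\paragraph*{Proof sketch}
Section~\ref{sec:colours} trades the order for a colouring: both $\varphi$ and $\neg\varphi$ can be certified by colourings subject to order-free counting conditions. If $\varphi$ is not first-order definable, Craig interpolation gives an infinite structure with a certificate $\alpha$ for $\varphi$ and a certificate $\beta$ for $\neg\varphi$. This is not yet a contradiction, since $\Ctwo$ lacks the finite model property. For example, $\alpha$ and $\beta$ might certify that a path has even and odd length. We must build two finite structures, one coloured like $\alpha$ and one like $\beta$, and order them so that the colours cannot be detected.

Section~\ref{sec:labels} defines \emph{labels}, which prescribe what an element sees on its left and on its right. Which labels are available to an element does not depend on its colours. Section~\ref{sec:balance} shows that labels add no arithmetical obstruction to the existence of a finite structure.

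Section~\ref{sec:structures} builds the two structures. Some elements, such as the first ones in the order, cannot obey their labels to full depth. We confine them to a part that is common to both structures. The profiles of all other elements are determined by their labels, so the structures agree on $\varphi$.

\section{Colours instead of orders}\label{sec:colours}

\begin{definition}[Colour system]
A \textbf{colour system} has a finite set of \textbf{shades}, each with an atomic type, and a finite set of \textbf{colours}. A colour consists of a shade and a multiset of pairs (type, shade), truncated at $c$. A colouring of a finite or infinite structure is \textbf{proper} if each element $a$ has the atomic type of its shade, and the multiset of pairs $(\tp(a,b),\text{shade of }b)$ for $b\ne a$, truncated at $c$, is the one in the colour of $a$.
\end{definition}

\begin{proposition}\label{prop:colours}
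Let $\xi\in\Ctwo(<)$ be a sentence that may use additional unary predicates $\bar X$. One can compute a colour system such that, for every finite structure:
\begin{enumerate}
\item if for some $\bar X$ the sentence $\xi$ holds under all orders, then there is a proper colouring;
\item if there is a proper colouring, then $\xi$ holds for some $\bar X$ and some order.
\end{enumerate}
\end{proposition}

The proof, in the appendix, cuts the structure into boundedly many intervals inside which the order is irrelevant.

A \textbf{name} is a unary predicate that holds of exactly one element. A properly coloured structure is \textbf{approximable} if every $\Ctwo$ sentence that holds in it, using the colours and names for finitely many elements, also holds in a finite properly coloured structure for some choice of the named elements. A \textbf{joint model} of two colour systems is a structure $M$ with proper colourings $\alpha$ and $\beta$, one in each system, such that $(M,\alpha)$ and $(M,\beta)$ are approximable. Nothing of the sort is assumed about $(M,\alpha,\beta)$.

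\begin{proposition}\label{prop:transfer}
If two colour systems have a joint model, then there are finite ordered structures $D_\alpha$ and $D_\beta$, properly coloured in the first and second system, that contain elements with the same profile $\theta_k$. Here profiles ignore the colours.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:relative}]
Apply Proposition~\ref{prop:colours} to $\psi\wedge\varphi$ and to $\psi\wedge\neg\varphi$. By invariance, the finite structures colourable in the first system are the members of $\mathcal C$ that satisfy $\varphi$. Those colourable in the second are the other members. By Proposition~\ref{prop:transfer} there is no joint model.

Let $T_\alpha$ state that $\alpha$ is proper, and also contain $\neg\exists\bar z\,\eta$ for each $\Ctwo$ sentence $\eta$ with names that has no finite properly coloured model. Here the $i$-th name is read as equality with $z_i$. Define $T_\beta$ likewise, with disjoint colour predicates. These are decidable sets of first-order sentences, because finite satisfiability of $\Ctwo$ is decidable \cite{GOR97,PH05}.

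A model of $T_\alpha\cup T_\beta$ would be a joint model. By compactness and Craig's interpolation theorem \cite{Craig57}, there is therefore a first-order sentence $\iota$ without colours such that $T_\alpha\models\iota$ and $T_\beta\models\neg\iota$. It can be found by enumerating proofs. Finite properly coloured structures satisfy the corresponding theory, so $\iota$ is equivalent to $\varphi$ on $\mathcal C$.
\end{proof}

It remains to prove Proposition~\ref{prop:transfer}. Fix a joint model $(M,\alpha,\beta)$. We assume that $M$ is infinite, since otherwise it serves as both $D_\alpha$ and $D_\beta$. Let $F$ be the finite set of elements whose pair of colours occurs only finitely often, and let $U=M\setminus F$. A \textbf{neighbour} of an element is any other element of $U$.

\section{Classes and labels}\label{sec:labels}

\subsection{Classes}

For $j\in[0,k+1]$ we define a finite set $K_j\subseteq U$ of \textbf{frozen} elements and a finite partition of $U$ into \textbf{classes} of level $j$. Write $\chi_j(a)$ for the class of $a$. The \textbf{sort} of $a$ is $s_j(a)=(\chi_j(a),\alpha(a),\beta(a))$, and we identify a sort with its set of elements. Frozen elements will form singleton classes, and all other sorts will be infinite.

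The \textbf{kind} of level $j$ of a pair of distinct elements is $(\chi_j(a),\tp(a,b),\chi_j(b))$. Only triples that occur in $U$ are called kinds, and $\bar\kappa$ denotes the reverse of $\kappa$. The step from level $j$ to level $j+1$ uses a threshold $d_j$, which is fixed in \eqref{eq:d} below.

Let $K_0=\emptyset$, and let $\chi_0$ be the atomic type. Given level $j$, choose in each infinite sort $C$ a set $Y_C$ of $d_jT$ elements, where $T$ is the number of types. Freeze the elements of $K_j$ and of the sets $Y_C$. Also freeze each $a$ for which some $y$ in some $Y_C$ has fewer than $d_j$ neighbours $b$ with $\tp(y,b)=\tp(y,a)$ and $s_j(b)=s_j(a)$. For every other $a$, let $\chi_{j+1}(a)$ record:
\begin{itemize}
\item the class $\chi_j(a)$;
\item the type from $a$ to each element of $F$ and of the sets $Y_C$;
\item for each kind of level $j$, the number of pairs $(a,b)$ of that kind, truncated at $d_j$.
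\end{itemize}
Finally, freeze all elements whose new sort is finite. Each class is definable in $\Ctwo$ with names and without colours.

A kind of level $j$ is \textbf{thick} for a class of level $j+1$ if the members of the class start at least $d_j$ pairs of that kind. Otherwise it is \textbf{thin}, and the class prescribes the exact number, which may be $0$. The thresholds are nondecreasing, so a thick kind projects to thick kinds at all lower levels.

Call a pair \textbf{$j$-dense} if each of its members has at least $d_j$ neighbours that have the same level-$j$ sort as the other member and are reached by the same type.

\begin{lemma}\label{lem:default}
Let $a\in U\setminus K_{j+1}$ and let $C$ be an infinite sort of level $j$. There is a $j$-dense pair $(a,y)$ with $y\in C$, whose type can be chosen as a function of $\chi_{j+1}(a)$ and $C$.
\end{lemma}
\begin{proof}
Take a most frequent type from $a$ to $Y_C$, and some $y\in Y_C$ reached by it. The condition holds at $a$ by the size of $Y_C$, and at $y$ because $a$ was not frozen.
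\end{proof}

\subsection{Labels}

Words $w,w'\in\{0,1\}^j$ are \textbf{consistent} with a direction $\delta$ if $w=w'$ or $\delta$ is the direction from $w$ to $w'$ in the lexicographic order. These words will denote nested intervals.

\begin{definition}[Labels and arcs]
A \textbf{label} of level $j\in[0,k]$ has a class of level $j$ and an \textbf{address} in $\{0,1\}^j$. An \textbf{arc} of level $j$ is a tuple $e=(\sigma,t,\delta,\tau)$ made of a source label, a type, a direction and a target label. The two classes and $t$ must form a kind, and the addresses must be consistent with $\delta$. The reverse tuple is $\bar e$.

At level $0$ there is one label per class, and every such tuple is an arc. The next levels are defined as follows, where a multiset of level-$j$ arcs with source $\sigma$ is \textbf{valid} if $j=0$ or its projection to level $j-1$ fits $\sigma$.
\begin{itemize}
\item A label $\sigma^+$ of level $j+1$ consists of a class $\gamma$, a level-$j$ label $\sigma$ of the class containing $\gamma$, a bit, and a \textbf{record}. Its projection is $\sigma$, and its address is that of $\sigma$ followed by the bit. The record is a multiset of level-$j$ arcs with source $\sigma$. It has the prescribed number of arcs of each kind thin for $\gamma$, and no others. It must be possible to make it valid by adding arcs of kinds thick for $\gamma$.
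\item The label $\sigma^+$ \textbf{allows} the arcs in its record and all arcs of thick kinds with source $\sigma$. A multiset \textbf{fits} $\sigma^+$ if it consists of the record and of at least $c$ copies of each allowed arc of a thick kind.
\item A tuple $(\sigma^+,t,\delta,\tau^+)$ as above is an arc if its projection $e$ is an arc, $\sigma^+$ allows $e$, and $\tau^+$ allows $\bar e$.
\end{itemize}
\end{definition}

\begin{definition}[Fan]
A \textbf{fan} of level $j$ for a class $\gamma$ is a finite family of \textbf{half-edges}, each with a level-$j$ kind that starts in $\gamma$. If $j\ge1$, it has the prescribed number of half-edges above each kind thin for $\gamma$, and at least $d_{j-1}$ above each thick kind. A \textbf{labelling} consists of a label $\sigma$ of $\gamma$ and, for each half-edge, an arc of its kind with source $\sigma$, such that these arcs form a valid multiset.
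\end{definition}

Every class has a fan, obtained from enough neighbours of one member. By projecting kinds, a fan is also a fan of every lower level. We require
\begin{equation}\label{eq:d}
d_j\ge d_{j-1},\qquad d_j>c\cdot\#\{\text{arcs of level }j\},\qquad d_j>c/\varepsilon_j,
\end{equation}
where $d_{-1}=1$ and $\varepsilon_j\in(0,1]$ is defined in the proof of Lemma~\ref{lem:weights}. The right-hand sides depend only on the choices made before $d_j$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(i)] A multiset that fits a label is valid.
\item[(ii)] Take a fan of level $j\ge1$ for $\gamma$. The records of the labels of $\gamma$ that project to $\sigma$ are exactly the thin parts of the level-$(j-1)$ labellings of the fan with label $\sigma$.
\item[(iii)] An arc $e$ of level $j-1$ lifts to an arc of any level-$j$ kind above its own. We may prescribe a common last bit for both ends. Alternatively, we may prescribe the source, as any label of the right class that allows $e$.
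\item[(iv)] Every label of the class of a fan extends to a labelling. We may prescribe the arc of one half-edge, as any arc of the right kind and source.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:weights}
For each kind $\kappa$ of level $k$ there is a probability distribution $\pi_\kappa$ on its arcs, with $\pi_{\bar\kappa}(\bar e)=\pi_\kappa(e)$, such that the following holds. Each fan of level $k$ has a random labelling in which every labelling has positive rational probability, and the arc on each half-edge of kind $\kappa$ has distribution $\pi_\kappa$.
\end{lemma}

\section{Balanced families of fans}\label{sec:balance}

We now bring the colours back. Put $d=d_k$, and let $\lambda$ be $\alpha$, $\beta$, or the pair $\alpha\beta$. The \textbf{$\lambda$-sort} of $a$ is $(\chi_k(a),\lambda(a))$. The \textbf{$\lambda$-kind} of a pair consists of its type and the two $\lambda$-sorts. Let $n_\kappa(a)$ be the number of pairs of $\lambda$-kind $\kappa$ that start at $a$. The \textbf{$\lambda$-star} of $a$ has $\min(d,n_\kappa(a))$ half-edges of each $\lambda$-kind $\kappa$.

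A $\lambda$-kind with both ends outside $K_k$ is \textbf{live} if infinitely many pairs have it. It is \textbf{free} if moreover its total surplus $\sum_a\max(0,n_\kappa(a)-d)$ is infinite. Let $R$ consist of:
\begin{itemize}
\item the elements of $K_k$;
\item the elements whose $\alpha\beta$-star occurs finitely often;
\item the elements $a$ with $n_\kappa(a)>d$ for some $\alpha$-kind or $\beta$-kind $\kappa$ that is not free.
\end{itemize}
This set is finite, and we call the elements of $U\setminus R$ \textbf{generic}. For each $z\in R$ fix a finite set of neighbours $N(z)\supseteq R\setminus\{z\}$. For each $\alpha\beta$-kind $\kappa$ it contains all neighbours reached by $\kappa$ if there are finitely many, and at least $d$ of them otherwise.

A \textbf{$\lambda$-fan} is the $\lambda$-star of a generic element, its \textbf{base}, together with finitely many further half-edges of free $\lambda$-kinds that start in the same $\lambda$-sort. We shall use three facts.
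\begin{itemize}
\item A $\lambda$-fan is a fan of level $k$, since a free kind projects to thick kinds. It has one half-edge leading to each $z\in K_k$. Its other half-edges are live, since generic stars occur infinitely often.
\item Every live $\lambda$-kind occurs in a $\lambda$-fan. Indeed, either it starts at a generic element, or it starts infinitely often at an element of $R$ and so is free.
\item Every $\alpha\beta$-fan is an $\alpha$-fan and a $\beta$-fan, by the last clause in the definition of $R$.
\end{itemize}

For the rest of this section $\lambda$ is $\alpha$ or $\beta$. Let $G_{-1}$ be the abelian group generated by the live $\lambda$-kinds, subject to $\kappa+\bar\kappa=0$. All other $\lambda$-kinds count as $0$. A $\lambda$-fan stands for the sum of its half-edges, and $H_{-1}$ is the subgroup generated by the $\lambda$-fans. Let $r$ be the sum of the $\lambda$-kinds of the pairs $(z,b)$ with $z\in R$ and $b\in N(z)$.

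\begin{lemma}\label{lem:flow}
We have $r\in H_{-1}$, and each $\lambda$-fan belongs to a finite family of $\lambda$-fans with sum $0$.
\end{lemma}
\begin{proof}
The following statements hold in $(M,\lambda)$ for every $n$, and are expressible in $\Ctwo$ with names. Each element of $U\setminus R$ has one of the generic $\lambda$-stars, and has surplus only in free kinds. Each of these stars occurs at least $n$ times in $U\setminus R$. Each free kind has total surplus at least $n$. For $z\in R$, the number $n_\kappa(z)$ is at least the number of such neighbours in $N(z)$, with equality if it is finite in $M$.

Take a finite structure that satisfies these statements. The $\lambda$-kinds of all its ordered pairs add up to $0$. Hence
\[
0=r+\sum_s x_s\,s+\sum_\kappa y_\kappa\,\kappa ,
\]
where $s$ ranges over the generic stars, $\kappa$ ranges over the free kinds, and all coefficients tend to infinity with $n$. Attaching the free half-edges to stars writes $-r$ as a sum of $\lambda$-fans. Subtracting one such equation from a much larger one removes $r$ and leaves all coefficients as large as we like. The free half-edges can then be distributed so that any given $\lambda$-fan appears.
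\end{proof}

A \textbf{labelled half-edge} of level $j$ is a pair $(\kappa,e)$, where $\kappa$ is a live $\lambda$-kind and $e$ is an arc of the underlying kind of level $j$. A finite multiset of them is \textbf{balanced} if each $(\kappa,e)$ occurs as often as $(\bar\kappa,\bar e)$.

\begin{proposition}\label{prop:complete}
Let $E$ be a finite multiset of labelled half-edges of level $k$ whose $\lambda$-kinds have their sum in $H_{-1}$. Then $E$ can be balanced by adding the live half-edges of finitely many $\lambda$-fans with labellings of level $k$.
\end{proposition}
\begin{proof}
For $j\in[0,k]$, let $G_j$ be generated by the labelled half-edges of level $j$, subject to $(\kappa,e)+(\bar\kappa,\bar e)=0$. Since $e\ne\bar e$, having sum $0$ means being balanced. Let $H_j$ be the subgroup generated by the $\lambda$-fans with labellings of level $j$, and let $p\colon G_j\to G_{j-1}$ be the projection.

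\begin{claim}
$\ker p\subseteq H_j$.
\end{claim}
Every generator of $G_{j-1}$ lifts. So the kernel is generated by the differences $(\kappa,e)-(\kappa,e')$ in which $e$ and $e'$ have the same projection; for $j=0$ this is no restriction. Suppose first that $e$ and $e'$ have the same source. Take a $\lambda$-fan containing $\kappa$, and label it with $e$ on that half-edge. Replacing $e$ by $e'$ preserves validity, so the difference is in $H_j$. By reversal, the same is true if they have the same target.

In general we pass through an arc with the source of one and the target of the other. Only the consistency of its addresses needs checking. It is automatic if the projected addresses differ. Otherwise, say the direction is $\rightarrow$, and let the last bits of source and target be $x\le y$ for $e$ and $x'\le y'$ for $e'$. Then $x\le y'$ or $x'\le y$, so one of the two choices works.

\begin{claim}
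$H_{j-1}\subseteq p(H_j)$.
\end{claim}
This is clear for $j=0$. Otherwise, take a level-$(j-1)$ labelling $X$ of a $\lambda$-fan, with label $\sigma$. Its thin part is the record of a label $\sigma^+$. Call an assignment of level-$(j-1)$ arcs to the half-edges \emph{good} if it fits $\sigma^+$ and agrees with $X$ on the thin kinds. By Lemma~\ref{lem:lift}(iii), a good assignment lifts to a labelling, so it lies in $p(H_j)$.

By \eqref{eq:d}, good assignments exist, and the requirement on a thick kind can be met without using any one given half-edge. The arc on that half-edge is then arbitrary. So $p(H_j)$ contains the effect of changing the arc on one half-edge of a thick kind. Finitely many such changes turn a good assignment into $X$. This proves the claim.

\smallskip
By the two claims, $p^{-1}(H_{j-1})\subseteq H_j$ for all $j$. So the sum of $E$ lies in $H_k$. It remains to write its negative with nonnegative coefficients. Given a $\lambda$-fan, take a family with sum $0$ that contains it (Lemma~\ref{lem:flow}), and label the members at random as in Lemma~\ref{lem:weights}. The expected numbers of occurrences of $(\kappa,e)$ and $(\bar\kappa,\bar e)$ are equal. Clearing denominators gives a balanced family that contains every labelling of the given fan. So the negative of each generator of $H_k$ is a sum of generators.
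\end{proof}

\section{Two ordered structures}\label{sec:structures}

The structures $D_\alpha$ and $D_\beta$ consist of $F$ and of \textbf{nodes}. A node has a base in $U$, a \textbf{grade} in $[0,k]$, and a family of half-edges, and it is either \textbf{inner} or \textbf{outer}. It takes its atomic type and its colour from its base. Apart from the nodes in item~1 below, the half-edges of a node of grade $g$ form a fan with a labelling of level $g$. For $j\le g$ we write $L_j(u)$ for the projection of the label of $u$ to level $j$. The grade is the depth to which the label will be truthful.

\subsection{The common part}

All fans in this subsection are $\alpha\beta$-fans. We start with three groups of nodes.
\begin{enumerate}
\item Each $z\in R$ is an inner node of grade $0$ with base $z$. It has a half-edge for each $b\in N(z)$, carrying any level-$0$ arc of the right kind. Any two of these nodes are \textbf{linked} by their mutual half-edges.
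\item For $z\in K_k$, let $\ell(z)$ be the last level at which $z$ is not frozen. For each $i\le\ell(z)$, each label $\sigma$ of $\chi_i(z)$ and each direction $\delta$, there is an outer node $(z,\sigma,\delta)$, called an \textbf{anchor}. It has grade $i$, label $\sigma$, and a generic base of sort $s_i(z)$.
\item For each live $\alpha\beta$-kind $\kappa$ and each level-$k$ arc $e$ of the underlying kind, there is an outer node of grade $k$, called a \textbf{token}. It has a half-edge $(\kappa,e)$, which we declare \textbf{open}.
\end{enumerate}

We grow trees from these nodes. Let $h$ be a half-edge that is not yet linked or open and does not lead to $K_k$. Let $e$ be its arc, $u$ its node, and $g$ the grade of $u$. If $u$ is inner and $g=k$, declare $h$ open. Otherwise link $h$ to a half-edge $h'$ of the reverse $\alpha\beta$-kind at a new node, a \textbf{child} of $u$. If $u\in R$, then $h$ leads to a generic element, whose star serves as the fan of the child. In all other cases $h$ is live, so a suitable fan exists. Lemma~\ref{lem:lift} lets us label the child as follows.
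\begin{itemize}
\item If $u$ is outer and $g\ge1$, the child is outer of grade $g-1$, and $h'$ carries the projection of $\bar e$.
\item If $u$ is outer and $g=0$, the child is inner of grade $0$, and $h'$ carries $\bar e$.
\item If $u$ is inner, the child is inner of grade $g+1$, and $h'$ carries a lift of $\bar e$. Its last bits are $0$ if $e$ has direction $\leftarrow$, and $1$ otherwise.
\end{itemize}
Grades go down to $0$ and then up to $k$, so the trees are finite. The trees grown from items~1 and~2 form \textbf{piece} $0$. The pieces $1,\dots,m$ are copies of the forest grown from item~3. The number $m\ge c$ is chosen below.

The remaining half-edges lead to elements $z\in K_k$. At a node of grade $0$, link such a half-edge to the node $z$. At a node of grade $g\ge1$, project its arc to level $\min(g-1,\ell(z))$. If the result has target $\sigma$ and direction $\delta$, link the half-edge to the anchor $(z,\sigma,\delta)$. These links use no half-edge at the far end, and we call them \textbf{incoming} there. They start at nodes with a generic base $a$, whose star determines $\tp(z,a)$. Hence
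\begin{equation}\label{eq:incoming}
z\text{ has infinitely many neighbours }b\text{ with }\tp(z,b)=\tp(z,a)\text{ and }s_k(b)=s_k(a).
\end{equation}
No two nodes are linked twice. Indeed, the children of $z$ have grade $1$, and the children of an anchor do not have higher grade than the anchor.

\subsection{The order and the remaining pairs}

The order lists $F$ and then the interval $\Zone(\epsilon)$, where $\epsilon$ is the empty word and
\[
\Zone(w)=
\begin{cases}
\Lft(w)\ \Zone(w0)\ \Mid(w)\ \Zone(w1)\ \Rgt(w)&\text{if }|w|<k,\\
\Lft(w)\ \Mid(w)\ \Rgt(w)&\text{if }|w|=k.
\end{cases}
\]
An inner node with address $w$ is put in $\Mid(w)$. An outer node with address $w$ is put in $\Lft(w)$ or $\Rgt(w)$. An outer child goes to the side to which the arc of its parent points, an anchor $(z,\sigma,\delta)$ to side $\delta$, and a token to the side opposite to the direction of its open arc. Each block is sorted by piece. The common part is ordered in the same way in both structures.

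Now let $\lambda$ be $\alpha$ or $\beta$. In each piece, linked half-edges cancel in $G_{-1}$, and so do the open half-edges of the tokens. The open half-edges of the inner nodes therefore add up to a sum of $\lambda$-fans, plus $r$ in piece $0$. By Lemma~\ref{lem:flow} and Proposition~\ref{prop:complete}, they can be balanced by labelled $\lambda$-fans. In $D_\lambda$ we add these fans to the piece as inner nodes of grade $k$. Their live half-edges are open, and the others are linked to anchors as above. We use the same completion for the pieces $1,\dots,m$. So the number of open half-edges in a piece has a bound $s$ that is independent of $m$ and $\lambda$. We take $m>s^2+s$.

Next we link the open half-edges, treating nodes from left to right. Each half-edge $(\bar\kappa,\bar e)$ that points left is linked to an unused half-edge $(\kappa,e)$ at an earlier node, not yet linked to the current one. Here $\kappa$ is a $\lambda$-kind. To see that this is possible, let $w\le w'$ be the addresses of the source and target of $e$.
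\begin{itemize}
\item Suppose the current node is in $\Mid(w')$ and in piece $n$. It is preceded by at least $m$ tokens with an open half-edge $(\kappa,e)$, and by all such half-edges of inner nodes in pieces below $n$. The inner nodes of each piece are balanced, so at least $m-s$ of these half-edges are unused. At most $s^2$ belong to nodes already linked to the current one.
\item Otherwise the current node is a token in $\Rgt(w')$. It has one open half-edge and is preceded by all open half-edges $(\kappa,e)$. The total is balanced, so one of them is unused.
\end{itemize}
In the end all half-edges are linked.

A linked pair gets the type of its half-edge. Types inside $F$ are those of $M$, and a node has the same types to $F$ as its base. Every other pair $u,v$ is a \textbf{default pair}. Let $v$ have the smaller grade $g$, or be the earlier node if the grades are equal. Let $a$ be the base of $u$ if the grades differ. If they are equal, let $a$ be a fixed element outside $K_{g+1}$ of the level-$g$ sort of that base. We give $(u,v)$ the type that Lemma~\ref{lem:default} assigns to $a$ and the level-$g$ sort of the base of $v$. This completes $D_\alpha$ and $D_\beta$.

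The rules for children and anchors, and the consistency of addresses, give the following property.
\begin{quote}
$(\ast)$ Let a half-edge with arc $e$, at a node $u$ of grade $g\ge1$, be linked to $v$. Then $\tp(u,v)$ and $\dir(u,v)$ are those of $e$. Either $v$ has grade at least $g-1$ and $L_{g-1}(v)$ is the projected target of $e$, or $v$ is an anchor for some $z$ and has grade $\ell(z)<g-1$.
\end{quote}
For the direction, compare the two addresses up to the length of the shorter one. If they differ, consistency applies. If they agree, the direction is ensured by the side of the outer node, by the last bit of the inner child, or by the left-to-right linking.

\subsection{Colours and profiles}

\begin{lemma}\label{lem:proper}
For $\lambda\in\{\alpha,\beta\}$, the structure $D_\lambda$ is properly coloured.
\end{lemma}
\begin{proof}
Let $u$ be a node. Each of its half-edges is linked to a node with the $\lambda$-colour of the target of that half-edge. Since $d\ge c$, the star of its base (or $N(u)$, if $u\in R$) and its pairs with $F$ give the truncated multiset required by its colour. Every other pair contributes an entry that this colour already lists $c$ times. For half-edges of free kinds this is clear. For incoming links it follows from \eqref{eq:incoming}, since an anchor for $z$ has the colour of $z$. For default pairs it follows from density.

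Now let $z\in F$. Each element of $R$ is the base of exactly one node. The level-$k$ sort of a generic element determines its colour and its type to $z$. Each such sort is infinite in $M$, and is represented in $D_\lambda$ by at least $c$ tokens. So $z$ sees the same truncated multiset as in $M$.
\end{proof}

\begin{lemma}\label{lem:profiles}
\begin{enumerate}
\item[(a)] For $j\le k$, two nodes of grade at least $j$ with the same label $L_j$ have the same profile $\theta_j$. Each of them may be taken in either structure.
\item[(b)] For $j<k$, each element of $F$ and each node of grade below $j$ has the same profile $\theta_j$ in $D_\alpha$ as in $D_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j<k$, call the elements in (b) \emph{$j$-low}, and all other nodes \emph{$j$-high}. The $j$-low elements belong to both structures. In the next two claims, $u$ is a node of grade at least $j+1$ in either structure.

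\begin{claim}\label{cl:low}
If $v$ is $j$-low, then $\tp(u,v)$ and $\dir(u,v)$ depend only on $v$ and $L_{j+1}(u)$.
\end{claim}
The zone given by the address of $L_{j+1}(u)$ is an interval that contains $u$ but not $v$. This determines the direction. Types to $F$ are part of the class of $u$. If $v$ is a node, the grades differ by at least two, so $u$ and $v$ are not adjacent in a tree. They can be linked only if $v$ is an anchor of grade $\ell(z)$ for some $z\in K_j$. In that case $\{z\}$ is a class of level $j$, and the record of $L_{j+1}(u)$ contains the unique arc leading to it. This arc determines whether there is a link, and its type. If there is no link, the type depends only on $v$ and the class of $L_j(u)$, by Lemma~\ref{lem:default}.

\begin{claim}\label{cl:high}
The multiset of tuples $(L_j(u),\tp(u,v),\dir(u,v),L_j(v))$, over all $j$-high $v\ne u$ and truncated at $c$, depends only on $L_{j+1}(u)$.
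\end{claim}
By Lemma~\ref{lem:lift}(i), the arcs on the half-edges of $u$, projected to level $j$, fit $L_{j+1}(u)$. Those that lead to $K_j$ are in the record and are linked to $j$-low anchors. By $(\ast)$, the others are linked to $j$-high nodes and are the tuples of those nodes. They contribute the rest of the record, and at least $c$ copies of every arc of a thick kind with source $L_j(u)$. It remains to see that any other $j$-high node $v$ contributes one more arc of a thick kind.

Suppose that the link from $v$ is incoming at $u$. Then $u$ is an anchor for some $z$, and the class of $L_{j+1}(u)$ is $\chi_{j+1}(z)$. By $(\ast)$ the tuple is the reverse of an arc, and its kind is thick by \eqref{eq:incoming}.

Otherwise $u,v$ is a default pair. Its type comes from a $g$-dense pair of $U$, where $g\ge j$ is the smaller grade. The members of that pair have the classes of $u$ and $v$ up to level $g$. The member corresponding to $u$ also has the class of $u$ at level $j+1$, because if $g=j$ then it is the base of $u$. By density, the kind of the pair is thick at both ends at all levels up to $g$. Both nodes lie in the zones of their addresses, so the addresses are consistent with the direction. Induction on the level shows that the tuple is an arc, and its kind is thick. This proves the claim.

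\smallskip
We now prove (a) and (b) together, by induction. The case $j=0$ is clear. Assume both for $j$. If $u$ has grade at least $j+1$, the two claims show that $\theta_{j+1}(u)$ depends only on $L_{j+1}(u)$. This is (a) for $j+1$.

For (b), let $j+1<k$ and let $v$ be $(j+1)$-low. The elements of $F$ and the nodes of grade below $k$ are common to both structures. They have the same types and directions among themselves in both, and by induction the same profiles $\theta_j$. For a node $u$ of grade $k$, the triple $(\tp(v,u),\dir(v,u),\theta_j(u))$ depends only on $L_k(u)$, by Claim~\ref{cl:low} for $k-1$ and by (a).

Finally, the labels that occur at grade $k$ in either structure are all the labels of unfrozen classes, and each occurs at least $c$ times. Indeed, an unfrozen class starts a live $\alpha\beta$-kind, so by Lemma~\ref{lem:lift}(iv) each of its labels is carried by a token in each of the pieces $1,\dots,m$. Hence $\theta_{j+1}(v)$ is the same in both structures.
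\end{proof}

By Lemma~\ref{lem:profiles}(a), any token has the same profile $\theta_k$ in $D_\alpha$ and in $D_\beta$. Together with Lemma~\ref{lem:proper}, this proves Proposition~\ref{prop:transfer}.

\section{Conclusion}

Behind the collapse is a separation property that does not mention invariance. Take two classes of finite structures, each defined by the existence of a colouring with two-variable counting conditions. If no first-order sentence separates them, then for every rank and counting bound they have members that can be ordered so as to be indistinguishable in $\Ctwo(<)$.

We leave two questions open. Our translation is found by proof search, and we have no explicit bound on its size. We also do not know whether the collapse holds for $\Ctwo$ when the successor of the order is available, either alone or together with the order.

\appendix
\section{Missing proofs}

\begin{proof}[Proof of Proposition~\ref{prop:colours}]
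We use a theorem of Chv\'atal and Lov\'asz \cite{CL74}: every finite loopless digraph has an independent set $Q$ that each vertex reaches by a path of length at most $2$.

An ordered partition \emph{settles} a digraph if each vertex with an out-neighbour in its own part has at least $c$ out-neighbours in earlier parts and at least $c$ in later parts. This property is preserved by refinement. Any ordered partition can be refined to settle a given digraph, with at most $3^{2c}$ times as many parts. To see this, split each part into three, in this order: its set $Q$, the vertices with an edge into $Q$, and the rest. Each vertex then either has no out-neighbour in its own part or has gained one in an earlier part. Do this $c$ times, and then $c$ times in the mirrored order.

Fix a finite structure with predicates $\bar X$. Profiles in this proof refer to the signature with $\bar X$. Suppose that the profiles $\theta_j$ are the same under all orders that respect some ordered partition. For each type $t$ and profile $\theta$, refine the partition to settle the digraph of pairs $(a,b)$ with $\tp(a,b)=t$ and $\theta_j(b)=\theta$. Then the profiles $\theta_{j+1}$ are the same under all orders that respect the refinement. After $k$ rounds, the number of parts has a bound that is computable from $\xi$.

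A shade is a part index within this bound together with a formal value of $\theta_k$. Consider a colour, a level $j<k$, a type $t$ and a profile $\theta$ of level $j$. Let $n^-$, $n^0$ and $n^+$ count the entries of the colour with type $t$ and profile $\theta$ whose part index is smaller than, equal to, and larger than its own. We keep the colour if:
\begin{itemize*}
\item in all these cases, $n^0>0$ implies $n^-,n^+\ge c$;
\item in all these cases, its own profile $\theta_{j+1}$ lists $(t,\leftarrow,\theta)$ exactly $\min(c,n^-)$ times and $(t,\rightarrow,\theta)$ exactly $\min(c,n^+)$ times;
\item its own profile makes $\xi$ true.
\end{itemize*}
The partition just constructed proves~(1). For~(2), read $\bar X$ off the shades and take any order that respects the part indices. By induction on $j$, the first two conditions force the true profile $\theta_j$ of each element to be the one in its shade. So $\xi$ holds.
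\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
(i) There is nothing to prove for arcs of level $0$. Otherwise, let $X$ fit a label with record $\rho$, and let $Y$ be a multiset of arcs of thick kinds such that $\rho+Y$ is valid. Thick kinds project to thick kinds, so the projections of $X$ and $\rho+Y$ have the same thin part. Each arc of $Y$ occurs at least $c$ times in $X$. Hence an arc that occurs at least $c$ times in the projection of $\rho+Y$ does so in that of $X$.

We prove (ii)--(iv) by induction on $j$. At level $0$, (iv) is trivial. Let $j\ge1$.

(ii) The thin part of a labelling is a record by definition. Conversely, put a given record on the half-edges of thin kinds. If $j=1$, put arbitrary arcs on the others. If $j\ge2$, take each thick kind $\kappa$ of level $j-1$. Its projection $\kappa^-$ is thick, so by (iii) every arc of kind $\kappa^-$ allowed by $\sigma$ lifts to an arc of kind $\kappa$ with source $\sigma$. Fill the half-edges of kind $\kappa$ with such lifts, using at least $c$ for each of these arcs. There is enough room by \eqref{eq:d}. The projection now meets the requirement of $\sigma$ on each level-$(j-2)$ kind that has a thick kind above it. On the other kinds only the record contributes, and the requirement is met because the record can be made valid.

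(iii) Let $\kappa$ be the given kind of level $j$. A fan for its source class has a half-edge above the kind of $e$, since $\kappa$ occurs in $U$. By (iv) at level $j-1$, some labelling of this fan contains $e$. Its thin part is the record of a label that allows $e$, and the bit of this label is arbitrary. The same holds for $\bar e$ and the target class. Any two such labels with equal last bits form an arc of kind $\kappa$. This gives both variants.

(iv) Assign level-$(j-1)$ arcs to the half-edges so as to fit the given label. The projection of a prescribed arc is allowed by that label, so it can be put on the prescribed half-edge: for a thin kind it is in the record, and for a thick kind \eqref{eq:d} leaves a spare half-edge. Lift all the other arcs by (iii), with the given label as source.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
A \emph{placed label} is a pair $(\sigma,w)$ in which $w\in\{0,1\}^k$ extends the address of $\sigma$. A \emph{placed arc} is a triple $(e,w,w')$ in which $w$ and $w'$ place the source and target of $e$ and are consistent with its direction. Any placement of the source extends to the arc: take $w'=w$ if the two addresses are equal, and any $w'$ otherwise. A \emph{placed labelling} places the label and all the arcs, with the same $w$ at the source.

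By induction on the level, we construct rational distributions of full support:
\begin{itemize}
\item $\mu_\gamma$ on the placed labels of each class $\gamma$;
\item $\pi_\kappa$ on the placed arcs of each kind $\kappa$, whose marginal at a source in $\gamma$ is $\mu_\gamma$ and whose reverse is $\pi_{\bar\kappa}$;
\item for each fan, one on its placed labellings, under which each half-edge of kind $\kappa$ has distribution $\pi_\kappa$.
\end{itemize}
We let $\varepsilon_j$ be the least value of any $\pi_\kappa$ of level $j$. The lemma follows by forgetting the placements at level $k$.

At level $0$, take $w$ and $w'$ independent and uniform, and the direction uniform among the consistent ones. In a fan, make the half-edges independent given $w$. Now suppose that level $j$ is done.

\emph{Labels.} For a class $\gamma$ of level $j+1$, fix a fan and draw a placed labelling of level $j$, with placed label $(\sigma,w)$. Its thin part and the $(j+1)$-st bit of $w$ define a label $\sigma^+$. Let $\mu_\gamma$ be the distribution of $(\sigma^+,w)$. It has full support by Lemma~\ref{lem:lift}(ii).

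For each level-$j$ kind $\kappa$ that occurs in this fan, extend the experiment by a placed arc $(e,w,w')$. If $\kappa$ is thin, read it off a uniformly chosen half-edge of kind $\kappa$. If $\kappa$ is thick, draw it afresh from $\pi_\kappa$ conditioned on $(\sigma,w)$. Let $\nu_{\gamma,\kappa}$ be the distribution of $(\sigma^+,e,w,w')$. In both cases $(e,w,w')$ has distribution $\pi_\kappa$. The support consists of all tuples in which $(e,w,w')$ is a placed arc of kind $\kappa$, $w$ places $\sigma^+$, and $\sigma^+$ allows $e$. For a thin kind, this uses Lemma~\ref{lem:lift}(ii) and the full support on placed labellings.

\emph{Arcs.} Let $\kappa^+=(\gamma,t,\gamma')$ lie above $\kappa$. Draw $(e,w,w')$ from $\pi_\kappa$. Conditioned on it, draw the source from $\nu_{\gamma,\kappa}$ and, independently, the target from $\nu_{\gamma',\bar\kappa}$. This defines $\pi_{\kappa^+}$, with the required support, marginal and symmetry.

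Given the placed source $(\sigma^+,w)$, the distribution of the projected arc $e$ is as follows. If $\kappa$ is thin, then $e$ is uniform in the part of the record of kind $\kappa$. If $\kappa$ is thick, then $e$ has the distribution $q$ that it has under $\pi_\kappa$ given $(\sigma,w)$. This $q$ is the same for all $\kappa^+$ above $\kappa$, and all its values are at least $\varepsilon_j$.

\emph{Fans.} Given any fan of level $j+1$, draw $(\sigma^+,w)$ from $\mu_\gamma$. We first choose the projected arcs. For a thin kind, distribute its part of the record uniformly at random over its half-edges. For a thick kind with $n$ half-edges and $l$ allowed arcs, \eqref{eq:d} gives $n>c/\varepsilon_j\ge cl$. Make a list of $c$ copies of each allowed arc and of $n-cl$ independent further arcs, each equal to $e$ with probability
\[
\frac{n\,q(e)-c}{n-cl}>0 .
\]
Distribute this list uniformly at random over the half-edges. Each half-edge receives $e$ with probability exactly $q(e)$. The possible outcomes are exactly the assignments that fit $\sigma^+$.

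Finally, draw the placed arc of each half-edge independently from its $\pi_{\kappa^+}$, conditioned on $(\sigma^+,w)$ and on the chosen projection. The projections have the conditional distributions found above, so each half-edge has distribution $\pi_{\kappa^+}$. Every placed labelling has positive probability.
\end{proof}

\end{document}
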